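\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{An approximate characterization of signed graphs\\ with modulo $k$-orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is NP-complete to decide whether a graph has an orientation with outdegrees prescribed modulo $k$. We give a necessary condition that applies to all signed graphs and all moduli, and that can be tested in polynomial time. We show that it becomes sufficient once every edge is replaced by five parallel edges, or by three in an ordinary graph. No edge connectivity is assumed, and neither constant can be lowered. The proof rests on a local form of the recent orientation theorems of Jafari.

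\medskip
\noindent\textbf{Keywords:} {\small signed graph, modulo orientation, local edge connectivity}
\end{abstract}

\section{Introduction}

Graphs in this paper are finite, and parallel edges are allowed. A \emph{signed graph} is a graph $G$ in which each edge $e$ has a sign $\sigma(e)\in\{1,-1\}$. Negative loops are allowed, while positive loops play no role and are deleted. We call $G$ \emph{ordinary} if all its edges are positive, and \emph{balanced} if there is $s\in\{1,-1\}^{V(G)}$ such that $\sigma(uv)=s(u)s(v)$ for every edge $uv$. For a positive integer $t$, the signed graph $tG$ has $t$ parallel copies of each edge of $G$.

An \emph{orientation} $D$ directs each half-edge away from or toward its end. Exactly one half of a positive edge points away from its end, whereas both halves of a negative edge do so or neither does. The \emph{boundary} $\partial_D(v)$ is the number of half-edges at $v$ directed away from $v$ minus the number directed toward $v$. Fix a reference orientation, and let $a_e\in\Z^{V(G)}$ be the contribution of $e$ to its boundary. Thus $a_{uv}=\pm(\one_u-\sigma(uv)\one_v)$, where $\one_v$ is the unit vector of $v$. For $f\in\R^{E(G)}$, put
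$$
\partial f=\sum_{e\in E(G)}f(e)a_e .
$$
Orientations are identified with the vectors in $\{1,-1\}^{E(G)}$. We call $f$ \emph{odd} if all its values are odd integers.

Let $k\ge2$ be an integer and let $\beta\in\Z^{V(G)}$. An orientation $D$ is a \emph{$\beta$-orientation} if
$$
\partial_D(v)\equiv\beta(v)\pmod{2k}\quad\forall v\in V(G).
$$
This amounts to prescribing the outdegrees modulo $k$. For odd $k$ and $\beta(v)=k\,d_G(v)$, the condition says that $\partial_D\equiv0\pmod k$, and $D$ is called a \emph{modulo $k$-orientation}. When all edges are negative, it asks for a spanning subgraph with degrees prescribed modulo $k$. We say that $\beta$ is \emph{compatible} if $\partial h\equiv\beta\pmod{2k}$ for some odd $h$. Compatibility is necessary, and it is easy to check (see Lemma~\ref{lem: lattice}).

Much of the work on these orientations grew out of Tutte's $3$-flow conjecture and Jaeger's circular flow conjecture. Thomassen~\cite{Thomassen} proved that they exist in ordinary graphs of large edge connectivity, and Lov\'asz et al.~\cite{LTWZ} obtained the bound $3k-3$ for odd $k$. Building on a lemma of Alon, Buci\'c and Davies, Jafari proved the following theorem. By the examples of Han et al.~\cite{HLWZ}, it is sharp for odd $k\ge11$.

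\begin{theorem}[\cite{Jafari}]\label{thm: Jafari}
Every $2k$-edge-connected ordinary graph has a $\beta$-orientation for each compatible $\beta$.
\end{theorem}

A signed graph is \emph{essentially $k$-unbalanced} if, for every $s\in\{1,-1\}^{V(G)}$, the number of edges $uv$ with $\sigma(uv)\ne s(u)s(v)$ is even or at least $k$. For such signed graphs and odd $k$, Zhu~\cite{Zhu} showed that edge connectivity $6k-7$ forces a modulo $k$-orientation. Lu, Miao, Tian and Zhang~\cite{LMTZ} lowered this to $6k-10$. The bound has since been reduced again (see also~\cite{LTW} for $k=3$).

\begin{theorem}[\cite{Jafari}]\label{thm: Jafari signed}
For odd $k\ge5$, every $(2k+2)$-edge-connected essentially $k$-unbalanced signed graph has a modulo $k$-orientation.
\end{theorem}

So there is little room left in the edge-connectivity bounds. However, edge connectivity is not a necessary condition, and these theorems do not tell which graphs have a $\beta$-orientation. When the boundary is prescribed exactly, the answer is given by Hakimi's theorem~\cite{Hakimi} for ordinary graphs and by matching theory~\cite{EJ} for signed graphs. An equally exact answer modulo $k$ is not to be expected. Already for $k=3$ and ordinary planar graphs, the problem is dual to $3$-colorability and hence NP-complete~\cite{GJS}.

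In this paper, we give an answer that is exact up to a bounded multiplication of the edges. For $\lambda>0$, call two vertices of a graph equivalent if no edge cut of size less than $\lambda$ separates them. The equivalence classes are the \emph{$\lambda$-classes} of the graph. A $\lambda$-class need not induce a connected subgraph, or contain any edge.

The \emph{double cover} $\widetilde G$ of a signed graph $G$ is the ordinary graph whose vertices are the vectors $\pm\one_v$ for $v\in V(G)$. Each edge $uv$ of $G$ has two lifts in $\widetilde G$. One joins $\one_u$ to $\sigma(uv)\one_v$, and the other joins $-\one_u$ to $-\sigma(uv)\one_v$. For a set $X$ of vectors, let $\chi_X=\sum_{x\in X}x$. An orientation $D$ of $G$ is a \emph{coarse $\beta$-orientation} if
$$
\chi_K\cdot\partial_D\equiv\chi_K\cdot\beta\pmod{2k}\quad\text{for every $k$-class $K$ of $\widetilde G$}.
$$
For an ordinary graph, this means that $D$ becomes a $\beta$-orientation when each $k$-class of $G$ is identified to one vertex and the values of $\beta$ on it are added.

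\begin{theorem}\label{thm: main}
Let $k\ge2$, let $G$ be a connected signed graph, and let $\beta$ be compatible.
\begin{itemize}
\item[\rm(i)] If $G$ has a $\beta$-orientation, then it has a coarse $\beta$-orientation. Given $G$, $k$ and $\beta$, the existence of the latter can be decided in polynomial time.
\item[\rm(ii)] If $G$ has a coarse $\beta$-orientation, then $5G$ has a $\beta$-orientation. If in addition $G$ is balanced, then $3G$ has a $\beta$-orientation.
\end{itemize}
\end{theorem}

The multipliers must be odd in order to preserve the parities of the degrees, and we show that $5$ and $3$ are the smallest that work. They do not depend on $k$. Colorings behave differently: for every fixed odd cycle, it is NP-hard to distinguish the graphs with a homomorphism to that cycle from those that are not $3$-colorable~\cite{KO}.

We deduce part~(ii) from a sufficient condition for $G$ itself to have a $\beta$-orientation, stated as Theorem~\ref{thm: strengthened}. That theorem also shows that Theorem~\ref{thm: Jafari} needs no assumption on the cuts where $\beta$ vanishes. Here $d_G(A)$ is the number of edges with exactly one end in $A$, and $\beta(A)=\sum_{v\in A}\beta(v)$.

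\begin{corollary}\label{cor: local}
Let $G$ be a connected ordinary graph and let $\beta$ be compatible. If $d_G(A)\ge2k$ whenever $\beta(A)\not\equiv0\pmod{2k}$, then $G$ has a $\beta$-orientation.
\end{corollary}

The idea of removing irrelevant small cuts by splitting comes from Zhang's work on odd edge connectivity~\cite{Zhang}; see also Hasanvand~\cite{Hasanvand}. Naserasr~\cite{Naserasr} combined it with Jafari's method for half-integral boundaries in ordinary graphs, which covers the case $2\beta\equiv0\pmod{2k}$ of Corollary~\ref{cor: local}. Our approximation lemma, and the use of matching theory to round in signed graphs, are taken from~\cite{Jafari}. The new step is Lemma~\ref{lem: routing}, which corrects the boundary inside all classes of a signed graph at once, although the classes share edges.

Our results do not lower the edge connectivity in Theorem~\ref{thm: Jafari signed}. Nor do they settle the conjecture of Wu et al.~\cite{WYZZ} on $3$-flows in $5$-edge-connected signed graphs.

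Section~\ref{sec: prelim} collects the tools we need, and Section~\ref{sec: routing} proves the routing lemma. Theorem~\ref{thm: main} and Corollary~\ref{cor: local} are proved in Section~\ref{sec: proof}. Section~\ref{sec: sharp} contains the examples showing sharpness.

\section{Preliminaries}\label{sec: prelim}

For a signed graph $G$, let $\Lambda(G)=\{\partial z:z\in\Z^{E(G)}\}$. The following description of this lattice is standard.

\begin{lemma}\label{lem: lattice}
Let $G$ be a connected signed graph with vertex set $V$. If $G$ is balanced, with $\sigma(uv)=s(u)s(v)$ for all edges $uv$, then $\Lambda(G)=\{b\in\Z^V:s\cdot b=0\}$. Otherwise $\Lambda(G)=\{b\in\Z^V:b(V)\text{ is even}\}$.
\end{lemma}

\begin{proof}
Choose a spanning tree and $s\in\{1,-1\}^V$ with $s\cdot a_e=0$ for all its edges $e$. These edges generate $\{b\in\Z^V:s\cdot b=0\}$. Every edge satisfies $s\cdot a_e\in\{0,2,-2\}$, and a nonzero value occurs exactly when $G$ is unbalanced. Finally, $s\cdot b\equiv b(V)\pmod2$.
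\end{proof}

For any orientation $D$, the vector $\beta$ is compatible if and only if $\frac12(\beta-\partial_D)\in\Lambda(G)+k\Z^V$. By Lemma~\ref{lem: lattice}, this requires $\beta(v)\equiv d_G(v)\pmod2$ for all $v$, and at most one further congruence.

\emph{Splitting} two edges $xy$ and $yw$ of an ordinary graph at $y$ means replacing them with an edge $xw$. We discard the new edge if it is a loop.

\begin{lemma}[\cite{Lovasz}]\label{lem: split}
Let $y$ be a vertex of a loopless graph in which all degrees are even. The edges at $y$ can be paired so that splitting all pairs does not change the local edge connectivity between any two other vertices.
\end{lemma}

\begin{lemma}[\cite{GH}]\label{lem: GH}
Given a graph $H$ and $\lambda>0$, one can find in polynomial time the $\lambda$-classes of $H$ and a family $\mathcal X$ of vertex sets with the following properties. Every $X\in\mathcal X$ satisfies $d_H(X)<\lambda$. The indicator function of each $\lambda$-class is an explicit integer combination of those of $V(H)$ and the members of $\mathcal X$.
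\end{lemma}

Indeed, root a Gomory--Hu tree of $H$, and let $\mathcal X$ consist of the vertex sets below the tree edges of weight less than $\lambda$. The $\lambda$-classes are the components left when these edges are deleted.

\begin{lemma}[\cite{EJ}, see also {\cite[Chapter~36]{Schrijver}}]\label{lem: EJ}
Let $M\in\Z^{V\times E}$ satisfy $\sum_{v\in V}|M_{ve}|\le2$ for all $e\in E$, and let $b\in\Z^V$. One can decide in polynomial time whether $My=b$ has a solution in $\{0,1\}^E$. Such a solution exists if and only if some $y\in[0,1]^E$ satisfies $My=b$ and
\begin{equation}\label{eq: blossom}
\sum_{e\in\delta(U)\setminus F}y(e)+\sum_{e\in F}\bigl(1-y(e)\bigr)\ge1
\end{equation}
for all $U\subseteq V$ and $F\subseteq\delta(U)$ with $b(U)+|F|$ odd. Here $\delta(U)=\{e:\sum_{v\in U}|M_{ve}|=1\}$.
\end{lemma}

\begin{lemma}\label{lem: round}
Let $G$ be a signed graph, let $h$ be odd, and let $f\in[-\rho,\rho]^{E(G)}$ satisfy $\partial f=\partial h$. Suppose that $G$ is balanced and $\rho\le1$, or that $G$ is $\ell$-edge-connected and $\rho\le1-2/\ell$. Then $G$ has an orientation $D$ with $\partial_D=\partial h$.
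\end{lemma}

\begin{proof}
Let $y(e)=\frac12(1+f(e))$ and $z(e)=\frac12(1+h(e))$. Then $z$ is integral, and so $b=\partial y=\partial z$ lies in $\Lambda(G)$. It suffices to find $y'\in\{0,1\}^{E(G)}$ with $\partial y'=b$, since we can then take $D(e)=2y'(e)-1$.

If $G$ is balanced, then the matrix with columns $a_e$ is totally unimodular, and $y'$ exists because $y\in[0,1]^{E(G)}$. In the second case, $1/\ell\le y(e)\le1-1/\ell$ for every $e$. If $\emptyset\ne U\subsetneq V(G)$, then the left side of \eqref{eq: blossom} has at least $\ell$ terms, each at least $1/\ell$. If $U=\emptyset$ or $U=V(G)$, then $\delta(U)=\emptyset$ and $b(U)$ is even, so there is nothing to check. Hence $y'$ exists by Lemma~\ref{lem: EJ}.
\end{proof}

The last tool is Jafari's form of the lemma of Alon, Buci\'c and Davies.

\begin{lemma}[{\cite[Section~2]{Jafari}}]\label{lem: ABD}
Let $A\in\Z^{m\times d}$ have $d\ge1$ independent columns and no zero row. Let $\mu$ be the minimum of $\operatorname{rank}(A_X)/|X|$ over all nonempty sets $X$ of rows, where $A_X$ is the corresponding submatrix. For every $b\in\R^m$, there exist $x\in\R^d$ and $z\in\Z^m$ such that $\|Ax-b-z\|_\infty\le\frac12(1-\mu)$.
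\end{lemma}

We use it in the following weighted form. For an indexed family $F$ of vectors, let $r(F)$ be the dimension of its real span.

\begin{lemma}\label{lem: dense}
Let $(p_i:i\in F)$ be a nonempty finite family of integer vectors with positive rational weights $c(i)$, and let $\lambda>0$. Suppose that $c(F)\ge\lambda r(F)$ and that $c(F')\le\lambda r(F')$ for every $F'\subsetneq F$. Then every vector in the span of the family has the form $\sum_{i\in F}(z_i+g_i)p_i$, where $z_i\in\Z$ and $|g_i|\le c(i)/(2\lambda)$.
\end{lemma}

\begin{proof}
Choose a positive integer $N$ such that $\tau=N\lambda>1$ and every $Nc(i)$ is an integer. Let $(p_j:j\in J)$ consist of $Nc(i)$ copies of each $p_i$. For $X\subseteq J$, let $F'$ be the set of those $i$ that have a copy outside $X$. Then
$$
|X|\ge Nc(F\setminus F')\ge\tau\bigl(r(F)-r(F')\bigr)=\tau\bigl(r(J)-r(J\setminus X)\bigr).
$$
Let the columns of an integer matrix $A$ form a basis of the space of linear relations among the $p_j$. The relations that vanish on $X$ form a space of dimension $|J\setminus X|-r(J\setminus X)$. Therefore
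$$
\operatorname{rank}(A_X)=|X|-r(J)+r(J\setminus X)\ge(1-1/\tau)|X|.
$$
In particular, $A$ has at least one column and no zero row, and $\mu\ge1-1/\tau$.

Write the given vector as $\sum_jb_jp_j$, and take $x$ and $z$ from Lemma~\ref{lem: ABD}. Put $g=b+z-Ax$. Then $|g_j|\le1/(2\tau)$ and $\sum_jb_jp_j=\sum_j(g_j-z_j)p_j$. Collecting the $Nc(i)$ copies of each $p_i$ gives the result.
\end{proof}

\section{Routing inside edge-connected classes}\label{sec: routing}

The purpose of this section is to prove Lemma~\ref{lem: routing}. For the induction, we need a class of weighted graphs that contains the double covers and is closed under the reductions we use.

For a finite set $V$, let $W(V)=\{0\}\cup\{\pm\one_v:v\in V\}\subseteq\R^V$. A \emph{network} $c$ on $V$ assigns a nonnegative rational weight $c(xy)$ to each unordered pair $xy$ of distinct elements of $W(V)$. Its degrees, cuts and $\lambda$-classes are those of this weighted graph on $W(V)$. The \emph{mirror image} $\bar c$ gives the pair $\{x,y\}$ the weight that $c$ gives $\{-x,-y\}$. We call $c$ \emph{symmetric} if $\bar c=c$.

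Let $\Lambda(c)$ be the lattice generated by the vectors $x-y$ with $c(xy)>0$, and let
$$
Z(c)=\Bigl\{\sum_{xy}g_{xy}(x-y):|g_{xy}|\le\tfrac12c(xy)\Bigr\},
$$
where each pair occurs once in the sum. Note that
\begin{equation}\label{eq: Z}
Z(c_1+c_2)=Z(c_1)+Z(c_2),\qquad Z(\bar c)=Z(c),\qquad\Lambda(\bar c)=\Lambda(c).
\end{equation}
The edge multiplicities of $\widetilde G$ define a symmetric network $c_G$ on $V(G)$ in which $0$ is isolated. Both lifts $xy$ of an edge $e$ satisfy $x-y=\pm a_e$. Hence
\begin{equation}\label{eq: cover}
\Lambda(c_G)=\Lambda(G),\qquad Z(c_G)=\{\partial g:g\in[-1,1]^{E(G)}\}.
\end{equation}

\begin{lemma}\label{lem: routing}
Let $c$ be a symmetric network on $V$, let $\lambda>0$, and let $u\in\R^V$. If $\chi_K\cdot u=0$ for every $\lambda$-class $K$ of $c$, then
$$
u\in\Lambda(c)+\tfrac1\lambda Z(c).
$$
\end{lemma}

\begin{proof}
Take a counterexample with $|V|$ minimum, and write $W=W(V)$. Clearly $V\ne\emptyset$.

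\begin{claim}\label{cl: degree}
Every nonzero element of $W$ has degree at least $\lambda$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl: degree}]
Suppose not. By symmetry, there is $v\in V$ such that both $\one_v$ and $-\one_v$ have degree less than $\lambda$. Each of them forms a $\lambda$-class by itself. Thus $u(v)=0$, and we regard $u$ as a vector in $\R^{V\setminus\{v\}}$.

Multiply $c$ by a positive integer $N$ that makes all weights even integers, and view the result as a graph with parallel edges. Apply Lemma~\ref{lem: split} at $\one_v$ and then at $-\one_v$, and divide by $N$. We obtain a network $c_1$ on $V\setminus\{v\}$ with the same local edge connectivities as $c$ on the remaining vertices. Since $x-w=(x-y)+(y-w)$, a splitting enlarges neither $Z$ nor $\Lambda$. Thus $Z(c_1)\subseteq Z(c)$ and $\Lambda(c_1)\subseteq\Lambda(c)$.

The network $c_1$ need not be symmetric, so put $c'=\frac12(c_1+\bar c_1)$. By \eqref{eq: Z}, we have $Z(c')=Z(c_1)$ and $\Lambda(c')=\Lambda(c_1)$. Suppose that two remaining vertices $x$ and $y$ lie in one $\lambda$-class of $c$. Then so do $-x$ and $-y$. Hence every cut separating $x$ from $y$ has weight at least $\lambda$ in both $c_1$ and $\bar c_1$, and therefore in $c'$. It follows that every $\lambda$-class of $c'$ is a union of $\lambda$-classes of $c$. By the minimality of $V$,
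$$
u\in\Lambda(c')+\tfrac1\lambda Z(c')\subseteq\Lambda(c)+\tfrac1\lambda Z(c),
$$
a contradiction.
\end{proof}

Let $P$ be the set of pairs of positive weight, and associate the vector $x-y$ with each $xy\in P$. By Claim~\ref{cl: degree}, the set $P$ is nonempty and $c(P)\ge\lambda|V|\ge\lambda r(P)$. Choose a minimal nonempty $F\subseteq P$ with $c(F)\ge\lambda r(F)$. Let $L$ be the span of its vectors, and let $c_F$ be the network that agrees with $c$ on $F$ and is zero elsewhere. Then $L\ne\{0\}$, and Lemma~\ref{lem: dense} gives
\begin{equation}\label{eq: L}
L\subseteq\Lambda(c)+\tfrac1\lambda Z(c_F).
\end{equation}

We now contract $F$. There are a set $V'$ with $|V'|<|V|$ and a linear map $\pi\colon\R^V\to\R^{V'}$ with kernel $L$ that takes $W$ onto $W'=W(V')$. To see this, factor out the vectors of $F$ one at a time. At each step, the image of the next vector is zero, a nonzero multiple of a unit vector, or a sum or difference of two distinct unit vectors. In the second case we send that unit vector to $0$. In the third we identify one of the two unit vectors with the other or with its negative.

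Define a symmetric network $c'$ on $V'$ by letting $c'(x'y')$ be the total weight of the pairs that $\pi$ maps to $x'y'$. The vectors of $F$ are mapped to $0$, and so
\begin{equation}\label{eq: image}
\Lambda(c')=\pi\bigl(\Lambda(c)\bigr),\qquad Z(c')=\pi\bigl(Z(c-c_F)\bigr).
\end{equation}

\begin{claim}\label{cl: quotient}
$\chi_{K'}\cdot\pi(u)=0$ for every $\lambda$-class $K'$ of $c'$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl: quotient}]
For each $x'\in W'$, we have
$$
x'\cdot\pi(u)=\sum_{x\in W,\ \pi(x)=x'}x\cdot u .
$$
For $x'\ne0$, this follows by expanding $u$ in unit vectors. For $x'=0$, both sides vanish because the index set is closed under negation. Thus $\chi_{K'}\cdot\pi(u)=\chi_X\cdot u$, where $X=W\cap\pi^{-1}(K')$. The preimage of a cut of $c'$ is a cut of $c$ with the same weight. Hence $\pi$ maps each $\lambda$-class of $c$ into a $\lambda$-class of $c'$. So $X$ is a union of $\lambda$-classes of $c$, and $\chi_X\cdot u=0$.
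\end{proof}

By Claim~\ref{cl: quotient} and the minimality of $V$, we have $\pi(u)\in\Lambda(c')+\frac1\lambda Z(c')$. Using \eqref{eq: image}, \eqref{eq: L} and \eqref{eq: Z} in turn, we get
$$
u\in L+\Lambda(c)+\tfrac1\lambda Z(c-c_F)\subseteq\Lambda(c)+\tfrac1\lambda Z(c_F)+\tfrac1\lambda Z(c-c_F)=\Lambda(c)+\tfrac1\lambda Z(c).
$$
This contradiction proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm: main}}\label{sec: proof}

We first prove a more general statement, in which the capacity of each edge is divided into three parts. The first carries the flow between classes, the second corrects the boundary inside the classes, and the third pays for rounding.

\begin{theorem}\label{thm: strengthened}
Let $G$ be an $\ell$-edge-connected signed graph, where $\ell\ge1$. Let $\theta\ge0$ and $\lambda>0$ satisfy
\begin{equation}\label{eq: budget}
\theta+\frac{2k}{\lambda}+\frac2\ell\le1 .
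\end{equation}
Suppose that there are an odd $h$ with $\partial h\equiv\beta\pmod{2k}$ and $f\in[-\theta,\theta]^{E(G)}$ such that
\begin{equation}\label{eq: agree}
\chi_K\cdot\partial f=\chi_K\cdot\partial h\quad\text{for every $\lambda$-class $K$ of $\widetilde G$}.
\end{equation}
Then $G$ has a $\beta$-orientation. If $G$ is balanced, the term $2/\ell$ may be omitted from \eqref{eq: budget}.
\end{theorem}

\begin{proof}
By \eqref{eq: agree}, Lemma~\ref{lem: routing} applies to $c_G$ and $u=\frac1{2k}(\partial h-\partial f)$. In view of \eqref{eq: cover}, there exist $z\in\Z^{E(G)}$ and $g\in\R^{E(G)}$ such that
$$
\partial h-\partial f=2k\,\partial z+\partial g,\qquad\|g\|_\infty\le\frac{2k}\lambda .
$$
Thus $\partial(f+g)=\partial(h-2kz)$, where $h-2kz$ is odd and $\|f+g\|_\infty\le\theta+2k/\lambda$. By Lemma~\ref{lem: round}, there is an orientation $D$ with $\partial_D=\partial(h-2kz)\equiv\beta\pmod{2k}$.
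\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Write $V=V(G)$. Negation is an automorphism of $\widetilde G$, so it permutes the $k$-classes. If $K=-K$, then $\chi_K=0$. The other classes occur in disjoint pairs $K,-K$ with $\chi_{-K}=-\chi_K$. Let $\mathcal K$ contain one class from each such pair. The vectors $\chi_K$ for $K\in\mathcal K$ have entries in $\{0,1,-1\}$, and their supports are nonempty and pairwise disjoint. Call a vertex of $G$ \emph{free} if it lies in none of these supports. In the definition of a coarse $\beta$-orientation, only the classes in $\mathcal K$ need to be considered.

\medskip
\noindent\textbf{Part (i).} Every $\beta$-orientation is clearly coarse. To test for a coarse one, apply Lemma~\ref{lem: GH} to $\widetilde G$ with $\lambda=k$. Let $X\in\mathcal X$, and write $[x]$ for $1$ if $x\in X$ and for $0$ otherwise. For an edge $e=uv$ of sign $\sigma$,
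$$
\pm\,\chi_X\cdot a_e=\bigl([\one_u]-[\sigma\one_v]\bigr)-\bigl([-\one_u]-[-\sigma\one_v]\bigr).
$$
Thus $|\chi_X\cdot a_e|$ is at most the number of lifts of $e$ with exactly one end in $X$. Consequently, every orientation $D$ satisfies
$$
|\chi_X\cdot\partial_D|\le d_{\widetilde G}(X)<k .
$$
Moreover, $X$ is a union of $k$-classes. So if $D$ is a coarse $\beta$-orientation, then $\chi_X\cdot\partial_D$ is the unique integer in $(-k,k)$ congruent to $\chi_X\cdot\beta$ modulo $2k$. We reject if no such integer exists.

Since $\chi_{V(\widetilde G)}=0$, each $\chi_K$ is an explicit integer combination of the vectors $\chi_X$ with $X\in\mathcal X$. We can therefore compute integers $t_K$ such that every coarse $\beta$-orientation satisfies
\begin{equation}\label{eq: exact}
\chi_K\cdot\partial_D=t_K\quad\forall K\in\mathcal K .
\end{equation}
We reject unless $t_K\equiv\chi_K\cdot\beta\pmod{2k}$ for all $K\in\mathcal K$. If these congruences hold, the coarse $\beta$-orientations are exactly the solutions of \eqref{eq: exact}.

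Substituting $D(e)=2y(e)-1$ turns \eqref{eq: exact} into a system $My=b$ with $y\in\{0,1\}^{E(G)}$ and $M_{Ke}=\chi_K\cdot a_e$. We reject if $b$ is not integral. The supports of the $\chi_K$ are disjoint, so $\sum_K|M_{Ke}|\le2$ for every $e$. By Lemma~\ref{lem: EJ}, the solvability of the system can be decided in polynomial time.

\medskip
\noindent\textbf{Part (ii).} Let $D$ be a coarse $\beta$-orientation of $G$.

\begin{claim}\label{cl: lift}
There is an odd $h$ with $\partial h\equiv\beta\pmod{2k}$ and $\chi_K\cdot\partial h=\chi_K\cdot\partial_D$ for all $K\in\mathcal K$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl: lift}]
For each $K\in\mathcal K$, add a suitable multiple of $2k$ to $\beta$ at one vertex in the support of $\chi_K$. This gives a vector $b\equiv\beta\pmod{2k}$ with $\chi_K\cdot b=\chi_K\cdot\partial_D$ for all $K\in\mathcal K$. As $\beta$ is compatible, the vector $q=\frac12(b-\partial_D)$ is integral. It satisfies $\chi_K\cdot q=0$ for every $k$-class $K$. It is enough to arrange that $q=\partial z$ for an integral $z$, since then $h=D+2z$ is as required. We use Lemma~\ref{lem: lattice}.

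Suppose that $G$ is balanced, with sign vector $s$. Then $X=\{s(v)\one_v:v\in V\}$ is the vertex set of a component of $\widetilde G$, and hence is a union of $k$-classes. So $s\cdot q=\chi_X\cdot q=0$, and $q\in\Lambda(G)$.

Now suppose that $G$ is unbalanced. We need $q(V)$ to be even. If no vertex is free, then
$$
q(V)\equiv\sum_{K\in\mathcal K}\chi_K\cdot q=0\pmod2 .
$$
If some vertex is free and $k$ is odd, then adding $2k$ to $b$ at that vertex changes the parity of $q(V)$ and does not affect any $\chi_K\cdot b$. We do this if necessary. Finally, let $k$ be even, and take an odd $h_0$ with $\partial h_0\equiv\beta\pmod{2k}$. Then $b\equiv\partial h_0\pmod4$. Hence $q$ is congruent modulo $2$ to $\partial\bigl(\frac12(h_0-D)\bigr)\in\Lambda(G)$, and $q(V)$ is even.
\end{proof}

Let $t=3$ if $G$ is balanced, and let $t=5$ otherwise. The signed graph $tG$ is $t$-edge-connected, and the $tk$-classes of its double cover are the $k$-classes of $\widetilde G$. Give each copy of an edge $e$ the reference orientation of $e$, and let $f$ take the value $D(e)/t$ on it. Let $h'$ take the value $h(e)$ on one copy of $e$, and the values $1$ and $-1$ equally often on the others. Then $h'$ is odd, $\partial h'=\partial h$ and $\partial f=\partial_D$.

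By Claim~\ref{cl: lift}, the pair $f,h'$ satisfies \eqref{eq: agree} in $tG$ with $\theta=1/t$ and $\lambda=tk$. Take $\ell=t$. Since
$$
\frac13+\frac{2k}{3k}=1\qquad\text{and}\qquad\frac15+\frac{2k}{5k}+\frac25=1,
$$
Theorem~\ref{thm: strengthened} gives a $\beta$-orientation of $tG$. A $\beta$-orientation of $3G$ extends to $5G$ by orienting the two further copies of each edge oppositely. This proves Theorem~\ref{thm: main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: local}]
Apply Lemma~\ref{lem: GH} to $G$ with $\lambda=2k$. The sum of $\beta$ over $V(G)$, and over each member of $\mathcal X$, is divisible by $2k$. So the same holds for every $2k$-class of $G$. Choose $b\equiv\beta\pmod{2k}$ with sum zero on each class. For any orientation $D$, Lemma~\ref{lem: lattice} gives $\frac12(b-\partial_D)\in\Lambda(G)$. Hence $b=\partial h$ for some odd $h$. Since $\widetilde G$ consists of two copies of $G$, Theorem~\ref{thm: strengthened} applies with $f=0$, $\theta=0$ and $\lambda=2k$.
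\end{proof}

\section{Sharpness}\label{sec: sharp}

\noindent\textbf{Ordinary graphs.} Let $0\le r<t\le s$ be integers with $t-r$ even, and put $k=s(t-r)+2$. Then $k>2t$. Take vertices $v_i$ for $i\in\Z_k$. For each $i$, add $s$ new \emph{middle} vertices, and join each of them to $v_i$ by $t$ edges and to $v_{i+1}$ by $t$ edges. Call the resulting ordinary graph $G$. Let $\beta$ be $2r$ at each middle vertex and $2-2sr$ at each $v_i$.

Suppose that $G$ has a $\beta$-orientation. A middle vertex has degree $2t$, and $t+r<k$, so its boundary is exactly $2r$. It therefore sends net amounts $r-g$ to $v_i$ and $r+g$ to $v_{i+1}$, for some integer $g$ with $|g|\le t-r$. Let $F_i$ be the sum of these $s$ values of $g$. Then $|F_i|\le k-2$, and the condition at $v_i$ reads
$$
F_i-F_{i-1}\equiv2\pmod{2k}.
$$
So the $k$ integers $F_i$ are distinct and have the same parity. Two of them differ by at least $2k-2$, a contradiction.

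On the other hand, let $\lambda=2st$ and $\theta=r/t$. The $\lambda$-classes of $G$ are $\{v_i:i\in\Z_k\}$ and the single middle vertices. Let $f$ send $\theta$ along every edge, away from its middle vertex. By Lemma~\ref{lem: lattice}, there is an odd $h$ with $\partial h=\beta-2k\one_{v_0}$. Then \eqref{eq: agree} holds, and
$$
\theta+\frac{2k}\lambda=1+\frac4\lambda .
$$
Thus, for every rational $\theta\in[0,1)$, the bound $1$ in the balanced case of Theorem~\ref{thm: strengthened} cannot be replaced by a larger constant. When $r=0$, the $k$-classes coincide with the $\lambda$-classes, and any Eulerian orientation of $G$ is a coarse $\beta$-orientation. So $3G$ cannot be replaced by $G$ in Theorem~\ref{thm: main}.

\medskip
\noindent\textbf{Signed graphs.} Let $k\ge6$ be even. Let $G$ consist of $k$ positive paths $ux_iy_i$ that share only $u$, together with $k$ negative loops at each $y_i$. Put
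$$
\beta(u)=4-k,\qquad\beta(x_i)=2,\qquad\beta(y_i)=-1 .
$$
Let $D$ direct both edges at each $x_i$ away from $x_i$, and orient the loops so that their contributions cancel. Then $\beta-\partial_D=4\one_u$, and so $\beta$ is compatible by Lemma~\ref{lem: lattice}. The double cover has $k$ edge-disjoint paths from $\one_u$ to $-\one_u$. Hence $u$ is free, and $D$ is a coarse $\beta$-orientation.

Suppose that $3G$ has a $\beta$-orientation, in which $x_i$ sends net amounts $p_i$ to $u$ and $q_i$ to $y_i$. Both lie in $\{\pm1,\pm3\}$. Since $k\ge6$, the condition at $x_i$ gives $p_i+q_i=2$, and so $q_i\in\{-1,1,3\}$. The number of loops at $y_i$ is even, so they contribute a multiple of $4$. As $4$ divides $2k$, the condition at $y_i$ gives $q_i\equiv1\pmod4$. Thus $p_i=q_i=1$ for all $i$. The boundary at $u$ is then $-k\not\equiv4-k\pmod{2k}$, a contradiction.

Therefore $5G$ cannot be replaced by $3G$ in Theorem~\ref{thm: main}. We do not know whether this replacement is possible when $k$ is odd.

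\end{document}
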